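\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Higher arity dependence does not reduce to dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The composition theorem of Chernikov and Hempel produces $k$-NIP theories from NIP theories, and it accounts for every $k$-NIP theory known until now.
We construct a simple $2$-NIP theory which is not locally $k$-trace definable in any NIP theory for any $k$.
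More generally, for each $m \ge 1$ we construct a simple $(m+1)$-NFOP theory in a finite language which is not locally $k$-trace definable in any $m$-NIP theory for any $k$.
It follows that there are $(m+1)$-NIP pure groups with the latter property.
\end{abstract}

\maketitle

\section*{Introduction}

We give a negative answer to the following question.
\begin{center}
Does every $k$-NIP theory come from a NIP theory?
\end{center}
We first say what ``come from'' means.
A map from a subset of $M^t$ to $N^e$ is {\bf $k$-local} if each of its $e$ components is a function of at most $k$ of the $t$ variables.
These functions are arbitrary.
Following Walsberg~\cite{Wal}, a structure $\Sa M$ is {\bf locally $k$-trace definable} in a structure $\Sa N$ if every $\Sa M$-definable set is the preimage of an $\Sa N$-definable set under a $k$-local map.
One omits ``locally'' when finitely many functions $M^k \to N$ supply the components of all these maps.
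The same terms apply to theories $T, T^*$ when each model of $T$ is so definable in some model of $T^*$.

\medskip
Chernikov and Hempel showed that local $k$-trace definability in a NIP theory implies $k$-NIP~\cite{CH2, CH3}.
Chernikov and He recently showed that local $k$-trace definability in an $m$-NIP theory implies $km$-NIP~\cite{CHe}.
Abd Aldaim, Conant, and Terry showed that local $2$-trace definability in a stable theory implies $2$-NFOP, a ternary form of stability~\cite{ACT}.
These composition theorems explain the tameness of generic hypergraphs, multilinear forms, generic nilpotent Lie algebras, and Hilbert space.
Walsberg proved that several of these examples are universal among the theories $k$-trace definable in a suitable NIP theory, and pointed out that no $k$-NIP theory was known to lie beyond the reach of the method~\cite{Wal}.
In a similar spirit, Chernikov and Hempel speculated that $k$-NIP should imply some form of ``linearity over the dependent part''~\cite{CH3}.

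\medskip
A converse to the composition theorem would describe all $k$-NIP theories in terms of NIP theories.
We show that there is no converse.
This remains so if we allow functions of arbitrarily large arity, and if we allow the base theory to be anywhere lower in the hierarchy.

\begin{thmA}
For every $m \ge 1$ there is a complete theory $T_m$ in a finite language with the following properties.
\begin{enumerate}[leftmargin=*]
\item $T_m$ is simple and $(m+1)$-NFOP, hence $(m+1)$-NIP.
\item $T_m$ is not locally $k$-trace definable in any $m$-NIP theory for any $k \ge 1$.
\end{enumerate}
\end{thmA}

Thus each level of the $m$-NIP hierarchy contains theories which cannot be obtained from the previous level by composition.
In the notation of \cite[Thm.~2.8]{Wal}, $T_m$ is not locally trace definable in any $D^\kappa_k(T)$ with $T$ an $m$-NIP theory.
When $m = 1$ the relations which witness this are easy to write down.

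\begin{thmB}
There is a structure with simple $2$-NFOP theory which defines a partial binary operation $\ast$ and a set $P$ such that, for every $k \ge 1$, the relation
\[
(\cdots((x_0 \ast x_1) \ast x_2) \cdots ) \ast x_k \in P
\]
is not the preimage under a $k$-local map of a set definable in a NIP structure.
\end{thmB}

Every $k$-ary relation is such a preimage, so the arity $k + 1$ is optimal.
Mekler's construction turns these examples into groups.

\begin{thmC}
For every $m \ge 1$ and odd prime $p$ there is a group of exponent $p$ and nilpotency class two whose theory is simple and $(m+1)$-NIP, but is not locally $k$-trace definable in any $m$-NIP theory for any $k \ge 1$.
\end{thmC}

The proof of Theorem~A has three steps.
\begin{enumerate}[leftmargin=*]
\item We take a generic structure with some unary functions and one $(m+1)$-ary relation, and forget the direction of the functions.
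This idea is due to Evans~\cite{Ev1, Ev2}.
We show that one can plant infinitely many finite structures in copies of the reduct without losing simplicity or $(m+1)$-NFOP, provided that they can be oriented on larger and larger subsets.
\item We construct finite {\em gates} which can be oriented on all small subsets.
A gate computes a partial $(m+1)$-ary function whose fibers cannot be separated by sets of small $\mathrm{VC}_m$-dimension.
For $m = 1$ this is akin to the partial concept classes of Alon, Hanneke, Holzman, and Moran which have no completion of small VC-dimension~\cite{AHHM}.
Our construction is different and uses the highly acyclic finite groups of Otto~\cite{Otto}.
\item We wire gates into circuits and show that each layer of a circuit defeats one more arity.
The inductive step uses an existential quantifier to detach one input of a gate from the others.
It is a finite relative of the array shattering lemma of~\cite{CH3} and the compression lemma of~\cite{CHe}.
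\end{enumerate}

Freitag and Mutchnik recently refuted the stable forking conjecture~\cite{FM}.
We note at the end that the reduct in (1) is another counterexample, and shows that stable forking is not preserved under reducts.

\subsection*{Conventions}
We fix $m \ge 1$ and set $n = m + 1$.
Definable sets may have parameters.
The domain of a structure $\Sa A$ is $A$, and we allow substructures to be empty.

Let $X \subseteq A_1 \times \cdots \times A_n$.
The fibers of $X$ are the sets $X_b = \{ a \in A_1 \times \cdots \times A_m : (a, b) \in X\}$ for $b \in A_n$.
A {\bf $d$-box} is a set $B_1 \times \cdots \times B_m$ with $B_i \subseteq A_i$ and $|B_i| = d$.
We call $X$ {\bf $d$-tame} if its fibers do not shatter any $d$-box.
This property is preserved under complements and under preimages by products of maps $A'_i \to A_i$.
A structure $\Sa N$ is {\bf $m$-NIP} if every definable subset of every product $N^{e_1} \times \cdots \times N^{e_n}$ is $d$-tame for some $d$.

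A formula $\varphi(x_0, \ldots, x_n)$ in $n + 1$ blocks of variables has {\bf $n$-FOP} if in some model there are tuples $a_\eta$, for $\eta \colon \N^{n-1} \to \N$, and $b^1_i, \ldots, b^n_i$, for $i \in \N$, such that
\[
\varphi(a_\eta, b^1_{i_1}, \ldots, b^n_{i_n}) \quad \Longleftrightarrow \quad i_n \le \eta(i_1, \ldots, i_{n-1}).
\]
Otherwise it is {\bf $n$-NFOP}, and a theory is $n$-NFOP when all formulas are.
We use two results from~\cite{ACT}: $n$-NFOP formulas are closed under boolean combinations, and $n$-NFOP theories are $n$-NIP.
Finally, a countable theory is simple if and only if every $1$-type does not divide over some countable subset of its domain.

\section{Orientable structures}\label{section:orient}

\subsection{Generic unary functions}
Let $L^*$ consist of unary functions $f_1, \ldots, f_n, \pi$ and an $n$-ary relation $R$.
Let $x, y$ be finite tuples of variables.
A {\bf pattern} is a formula $\delta(x, y)$ which
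\begin{enumerate}[leftmargin=*]
\item says that the $y_j$ are distinct from each other and from the $x_i$,
\item equates each of the terms $f_1(y_j), \ldots, f_n(y_j), \pi(y_j)$ with one of the variables, and
\item decides $R$ on each $n$-tuple of the variables which contains some $y_j$.
\end{enumerate}
Let $U$ be the theory asserting, for each pattern $\delta$, that for every tuple $x$ of distinct elements there is $y$ satisfying $\delta(x, y)$.
We may always take $y$ to avoid a given finite set, by adding that set to $x$.

A union of a chain shows that every $L^*$-structure extends to a model of $U$.
By compactness, any small extension of a small substructure $\Sa A$ of a monster model of $U$ embeds into that model over $A$.
Hence $U$ is complete and admits quantifier elimination.
It is the well-known model completion of the empty $L^*$-theory, see~\cite{Jer}.
We write $\langle a \rangle$ for the substructure generated by $a$.
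The next lemma is standard, and we include the short proof.

\begin{lemma}\label{lem:U}
$U$ is simple and $n$-NFOP.
If $a$ is a finite tuple and $C \subseteq B$ are substructures with $\langle a \rangle \cap B \subseteq C$, then $\tp(a/B)$ does not divide over $C$.
\end{lemma}

\begin{proof}
An atomic formula has at most $n$ variables, so it ignores one of any $n + 1$ blocks and is $n$-NFOP.
By quantifier elimination $U$ is $n$-NFOP.

As $\langle a \rangle$ is countable, simplicity follows from the second claim.
Let $(B_i)_{i \in \N}$ be $C$-indiscernible with $B_0 = B$, and let $\sigma_i \colon B \to B_i$ be the associated isomorphisms.
By indiscernibility $\sigma_i(b) = \sigma_j(b')$ implies $b = b'$.
Let $A = \langle a \rangle \setminus B$, and note that the functions of $L^*$ map $A$ into $A \cup C$.
So we can extend the structure $\bigcup_i B_i$ to its disjoint union with $A$ in such a way that each $\mathrm{id}_A \cup \sigma_i$ is an embedding of $A \cup B$.
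Embed this extension into the monster model over $\bigcup_i B_i$.
By quantifier elimination we obtain a realization of $\bigcup_i \sigma_i(\tp(a/B))$.
\end{proof}

\subsection{Forgetting the orientation}
Let $L_0$ consist of a binary relation $I$ and an $(n+1)$-ary relation $Q$, and let $L = L_0 \cup \{\pi\}$.
An {\bf orientation} of an $L_0$-structure consists of an irreflexive binary relation $\to$ with all out-degrees at most $n$, together with an $n$-ary relation $R$, such that the following hold for all tuples.
\begin{align}
I(a, b) \quad &\Longleftrightarrow \quad (a \to b) \lor (b \to a), \label{eq:I} \\
Q(s, a_1, \ldots, a_n) \quad &\Longleftrightarrow \quad R(a_1, \ldots, a_n) \land \bigwedge_{i = 1}^n I(a_i, s) \land \bigvee_{i = 1}^n (a_i \to s). \label{eq:Q}
\end{align}
An $L_0$-structure is {\bf orientable} if it has an orientation, and {\bf $r$-orientable} if all its substructures with at most $r$ elements are orientable.
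Both properties pass to substructures and disjoint unions, and the second is first order.
By compactness a structure which is $r$-orientable for all $r$ is orientable.

\medskip
Let $\Sa D$ be an $L^*$-structure.
We write $a \to b$ when $b \ne a$ and $b = f_i(a)$ for some $i$.
Suppose that no arrow leads out of $A \subseteq D$, and let $\Sa A$ be an arbitrary $L_0$-structure on $A$.
We define an $L$-structure $\Sa D[\Sa A]$ on $D$ as follows.
The function $\pi$ is that of $\Sa D$.
The relations $I$ and $Q$ are those of $\Sa A$ on tuples from $A$, and are given by \eqref{eq:I} and \eqref{eq:Q} on all other tuples.
Note that $\Sa D[\Sa A]$ is definable in $\Sa D$ when $A$ is finite.

The point of \eqref{eq:Q} is that $\Sa D[\Sa A]$ does not remember the arrows inside $A$.

\begin{lemma}\label{lem:reorient}
Let $\Sa D$ and $\Sa A$ be as above.
Suppose that $\Sa A$ is the disjoint union of $\Sa A_0$ and $\Sa A_1$, and fix an orientation of $\Sa A_1$.
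Obtain $\Sa D'$ from $\Sa D$ by making each $f_i$ the identity on $A_0$, and redefining the $f_i$ on $A_1$ and $R$ on $A_1^n$ so that they give this orientation.
Then $\Sa D'[\Sa A_0] = \Sa D[\Sa A]$.
\end{lemma}

\begin{proof}
In both $\Sa D$ and $\Sa D'$ no arrow leads out of $A$, and the arrows starting outside $A$ are the same.
There are no arrows between $A_0$ and $A_1$ in $\Sa D'$.
It follows that the two structures have the same $I$.

Consider a tuple $(s, a_1, \ldots, a_n)$.
If it lies in $A_0$ or in $A_1$ then $Q$ has the same value in both structures by construction.
If it lies in $A$ and meets both parts then some $I(a_i, s)$ fails, so $Q$ fails in both.
In the remaining cases $Q$ is given by \eqref{eq:Q} in both structures, and we may suppose that all $I(a_i, s)$ hold.
If all $a_i$ are in $A$ then $s \notin A$, so there is no arrow $a_i \to s$ and $Q$ fails in both.
Suppose finally that some $a_j \notin A$.
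Then $R(a_1, \ldots, a_n)$ is unchanged.
If $s \notin A$ then the arrows into $s$ are unchanged.
If $s \in A$ then $I(a_j, s)$ forces $a_j \to s$ in both structures.
Either way $Q$ is unchanged.
\end{proof}

\subsection{Disjoint unions}
Proposition~\ref{prop:union} is our source of tame theories.

\begin{proposition}\label{prop:union}
Let $(\Sa F_j)_{j \in \N}$ be finite $L$-structures.
Suppose that the $L_0$-reduct of every ultraproduct of the $\Sa F_j$ is the disjoint union of a finite structure and an orientable structure.
Then there is a structure $\Sa M$ in a finite language extending $L$ such that:
\begin{enumerate}[leftmargin=*]
\item the theory of $\Sa M$ is simple and $n$-NFOP,
\item each $\Sa F_j$ is an $L$-substructure of $\Sa M$, and
\item if $a \in F_j^n$ and $\Sa M \models Q(s, a)$, then $s \in F_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Make $F_j$ into an $L^*$-structure by keeping $\pi$, taking each $f_i$ to be the identity, and taking $R$ to be empty.
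Extend it to $\Sa D_j \models U$ and let $\Sa M_j = \Sa D_j[\Sa F_j]$.
Let $\Sa M$ be the disjoint union of the $\Sa M_j$, equipped with the equivalence relation $\sim$ whose classes are the $M_j$.
Then (2) is clear, and (3) holds as no arrow starts in $F_j$.
We prove (1), working in a monster model of the theory of $\Sa M$.

\begin{claim}
Each $\sim$-class, considered as an $L$-structure, is simple and $n$-NFOP.
\end{claim}

Any sentence true in a class is true in some $\Sa M_j$, so the class is elementarily equivalent to an ultraproduct of the $\Sa M_j$.
This ultraproduct is $\Sa D[\Sa F]$, where $\Sa D$ and $\Sa F$ are the corresponding ultraproducts of the $\Sa D_j$ and the $\Sa F_j$.
By Lemma~\ref{lem:reorient} we have $\Sa D[\Sa F] = \Sa D'[\Sa A_0]$, where $A_0$ is finite and $\Sa D'$ differs from $\Sa D$ only in the values of the $f_i$ on $F$ and of $R$ on $F^n$.
In $\Sa D_j$ every instance of an axiom of $U$ has a witness disjoint from $F_j$.
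Hence in $\Sa D$ every instance has a witness disjoint from $F$.
By the form of patterns, such a witness is still a witness in $\Sa D'$.
So $\Sa D' \models U$, and $\Sa D[\Sa F]$ is definable in $\Sa D'$.
The claim follows by Lemma~\ref{lem:U}.

\medskip
Given an $L$-formula $\psi(x_1, \ldots, x_t)$ with $t \ge 1$, let $\psi^\sim$ say that $x_1, \ldots, x_t$ lie in one class and satisfy $\psi$ in that class.
We show by back-and-forth that finite tuples $a, b$ which satisfy the same formulas of this kind have the same type.
Fix an element $c$ and let $K$ be its class.
If $K$ meets $a$ then we match $c$ by saturation of the corresponding class meeting $b$.
Suppose that $K$ does not meet $a$.
The tuples $a$ and $b$ meet equally many classes elementarily equivalent to $K$, so some such class does not meet $b$.
We match $c$ by saturation of that class.
Hence every formula is equivalent to a boolean combination of formulas $\psi^\sim$.

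Suppose that some $\psi^\sim$ has $n$-FOP, and discard dummy variables.
Each of the $n + 1$ blocks remains nonempty.
Taking $i_n = 0$ shows that the $a_\eta$ and the $b^t_i$ with $t < n$ all lie in one class.
Taking $\eta$ to be constant shows that each $b^n_i$ lies in this class too.
So $\psi$ has $n$-FOP in that class, contradicting the claim.
Thus the theory is $n$-NFOP.

It remains to prove simplicity.
Fix an element $a$ with class $K$, and a small set $B$.
Suppose that $B$ meets $K$.
By the claim there is a countable nonempty $C \subseteq B \cap K$ such that, in the structure $K$, the type of $a$ over $B \cap K$ does not divide over $C$.
If $(B_i)$ is $C$-indiscernible and $B_0 = B$, then $(B_i \cap K)$ is $C$-indiscernible in $K$.
So some $a' \in K$ realizes all the corresponding copies of this type.
By our description of types $a'B_i \equiv aB$ for all $i$.
Hence $\tp(a/B)$ does not divide over $C$.

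Now suppose that $B$ does not meet $K$.
Let $(b_i)$ be an indiscernible sequence beginning with a finite tuple $b_0$ from $B$.
A given coordinate of $b_i$ lies in $K$ for at most one $i$, as otherwise it would do so for $i = 0$.
So $ab_i \equiv ab_0$ for all but finitely many $i$.
Hence $\tp(a/B)$ does not divide over $\emptyset$.
\end{proof}

\section{Gates}\label{section:gates}

A {\bf gate} with $\ell$ labels is a finite $L_0$-structure whose domain is partitioned into sets $G, V_1, \ldots, V_n$ with each $|V_i| \ge 2$, together with a map $\lambda \colon G \to \Z/\ell\Z$.
We require that $Q \subseteq G \times V_1 \times \cdots \times V_n$ and that for each tuple $a$ there is at most one $g$ with $Q(g, a)$.
The gate {\bf computes} the partial function $\gamma$ from $V_1 \times \cdots \times V_n$ to $\Z/\ell\Z$ given by $\gamma(a) = \lambda(g)$ when $Q(g, a)$.

\begin{proposition}\label{prop:gate}
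For all $\ell, d, r \ge 2$ there is an $r$-orientable gate with $\ell$ labels which has the following property.
If $\Theta_w \subseteq V_1 \times \cdots \times V_n$ is $d$-tame and contains $\gamma^{-1}(w)$ for each $w \in \Z/\ell\Z$, then $\bigcap_w \Theta_w \ne \emptyset$.
\end{proposition}

We will glue together labelled copies of a product $S = S_1 \times \cdots \times S_n$.
On each copy $\gamma$ takes the label as its value outside a certain set $Z \subseteq S$, and copies with all labels are glued along each tuple in $Z$.
Lemma~\ref{lem:Z} provides $Z$, and Lemma~\ref{lem:group} makes the gluing finite and locally tree-like.

\subsection{Two general lemmas}

\begin{lemma}\label{lem:Z}
Fix $\ell, d \ge 2$.
There are disjoint finite sets $S_1, \ldots, S_n$, each with at least two elements, and a nonempty $Z \subseteq S_1 \times \cdots \times S_n$ such that every $d$-tame $X \subseteq Z$ satisfies $|X| < |Z|/\ell$.
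\end{lemma}

\begin{proof}
Let $S_1, \ldots, S_m$ have $s$ elements each, where $s$ is large.
Let $B = S_1 \times \cdots \times S_m$, let $S_n$ be the power set of $B$, and let $Z = \{(a, b) \in B \times S_n : a \in b\}$.
So $|Z| = |B| 2^{|B| - 1}$.
Set $\varepsilon = 1/(4\ell)$ and suppose that $X \subseteq Z$ is $d$-tame.

We count the fibers of $X$ as in~\cite{CPT}.
By a theorem of Erd\H{o}s~\cite{Erd} a subset of $B$ containing no $d$-box has size $o(|B|)$ as $s \to \infty$.
So the fibers only shatter sets of size $o(|B|)$, and by the Sauer--Shelah lemma there are $2^{o(|B|)}$ distinct fibers.
Now $X_b \subseteq b$ for all $b$, and a set of size at least $\varepsilon |B|$ is contained in at most $2^{(1 - \varepsilon)|B|}$ sets $b$.
Hence, for $s$ large in terms of $m, \ell, d$, fewer than $\varepsilon 2^{|B|}$ elements $b$ satisfy $|X_b| \ge \varepsilon |B|$.
Therefore $|X| < 2\varepsilon |B| 2^{|B|} = |Z|/\ell$.
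\end{proof}

Given a group $G$ with generators indexed by a set $Z$ and given $\alpha \subseteq Z$, we let $G_\alpha$ be the subgroup generated by the generators indexed by $\alpha$.
We write $z$ for the generator with index $z$, and $Z - z$ for $Z \setminus \{z\}$.

\begin{lemma}\label{lem:group}
Let $Z$ be a nonempty finite set and $\ell, r \ge 2$.
There is a finite group $G$ generated by $Z$ and a homomorphism $\lambda \colon G \to \Z/\ell\Z$ sending each generator to $1$ such that the following holds.
For every nonempty $X \subseteq G$ with $|X| \le r$ there are $g \in X$ and $z \in Z$ with $X \cap gG_{Z - z} = \{g\}$.
\end{lemma}

The construction of $G$ is essentially Otto's construction of groups without short coset cycles~\cite{Otto}, see also~\cite{JS}.
Otto's generators are involutions and ours are not, so we give the details.

\begin{proof}
Let $t = r|Z|$.
Let $\Phi_\alpha$ be the free group on $\alpha \subseteq Z$ and let $\lambda \colon \Phi_Z \to \Z/\ell\Z$ send each generator to $1$.
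We define finite quotients $G_\alpha = \Phi_\alpha/K_\alpha$ by induction on $|\alpha|$.

A {\bf chain} of type $(\alpha_1, \ldots, \alpha_q)$, where $1 \le q \le t$, is a right $\Phi_Z$-set $C = C_1 \cup \cdots \cup C_q$ such that:
\begin{enumerate}[(i), leftmargin=*]
\item $C_i$ is a $\Phi_{\alpha_i}$-orbit, isomorphic to $G_{\alpha_i}$ with the action by right multiplication,
\item $C_i \cap C_{i+1}$ is a $\Phi_{\alpha_i \cap \alpha_{i+1}}$-orbit, and $C_i \cap C_j = \emptyset$ when $|i - j| \ge 2$,
\item each $z \in Z$ fixes every point outside $\bigcup \{C_i : z \in \alpha_i\}$.
\end{enumerate}
Let $K_\alpha$ consist of the elements of $\Phi_\alpha \cap \ker \lambda$ which act trivially on every chain whose type consists of proper subsets of $\alpha$.
There are finitely many such chains up to isomorphism, so $K_\alpha$ is normal of finite index.
We show the following for all $\beta, \beta' \subseteq \alpha$, assuming that it holds for all proper subsets of $\alpha$.
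\begin{enumerate}[(a), leftmargin=*]
\item $K_\alpha \cap \Phi_\beta = K_\beta$. So $G_\beta$ is the subgroup of $G_\alpha$ generated by $\beta$.
\item $G_\beta \cap G_{\beta'} = G_{\beta \cap \beta'}$ in $G_\alpha$.
\end{enumerate}
We may suppose that $\beta$ and $\beta'$ are proper subsets of $\alpha$.

\medskip
(a):
The chain of type $(\beta)$ shows that $K_\alpha \cap \Phi_\beta \subseteq K_\beta$.
Conversely, let $C$ be a chain with all $\alpha_i \subsetneq \alpha$ and let $O$ be a $\Phi_\beta$-orbit in $C$.
We need to show that $K_\beta$ acts trivially on $O$.
Call the $\Phi_{\beta \cap \alpha_i}$-orbits in $C_i$ the pieces of level $i$.
By (a) for $\alpha_i$ each is a copy of $G_{\beta \cap \alpha_i}$.
By (b) for $\alpha_i$, a piece of level $i$ which meets $C_{i+1}$ does so in a single $\Phi_{\beta \cap \alpha_i \cap \alpha_{i+1}}$-orbit.
So it meets at most one piece of level $i + 1$, and likewise at most one piece of level $i - 1$.
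By (iii), if $z \in \beta$ moves a point $x$ then $x$ and $xz$ lie in a common piece.
It follows that $O$ is a union of pieces of consecutive levels, one of each level, each meeting the next.
So $O$ is a chain with types $\beta \cap \alpha_i$ if we let the generators outside $\beta$ act trivially.
If all these types are proper subsets of $\beta$ then $K_\beta$ acts trivially on $O$ by definition.
Otherwise one piece is all of $O$ and is a copy of $G_\beta$, and again $K_\beta$ acts trivially.

\medskip
We next describe how to build chains.
Suppose that $q \le t$, that $\alpha_i \subsetneq \alpha$ and $h_i \in G_{\alpha_i}$ for $1 \le i \le q$, and that
\begin{equation}\label{eq:disjoint}
G_{\alpha_{i-1} \cap \alpha_i} \cap h_i G_{\alpha_i \cap \alpha_{i+1}} = \emptyset \quad \text{for all } 1 < i < q.
\end{equation}
Take disjoint copies $C_i$ of the $G_{\alpha_i}$, and identify $h_i x \in C_i$ with $x \in C_{i+1}$ for each $x \in G_{\alpha_i \cap \alpha_{i+1}}$.
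Let $z$ act by right multiplication on those $C_i$ with $z \in \alpha_i$, and trivially elsewhere.
By \eqref{eq:disjoint} this is a chain, so $G_\alpha$ acts on it.
The product $h_1 \cdots h_q$ sends $1 \in C_1$ into $C_q$.

\medskip
(b):
Build the chain of type $(\beta, \beta')$ with $h_1 = h_2 = 1$.
If $h \in G_\beta \cap G_{\beta'}$ then $1 \cdot h$ lies in $C_1 \cap C_2$, so $h \in G_{\beta \cap \beta'}$.

\medskip
Let $G = G_Z$ and fix $X$ as in the statement.
Consider the graph whose vertices are the pairs $(z, gG_{Z - z})$ with $z \in Z$ and $g \in X$, where distinct vertices are adjacent when their cosets meet.
It has at most $t$ vertices.
Suppose that it has an induced cycle of length $q \ge 4$, with cosets $H_1, \ldots, H_q$ of $G_{\alpha_1}, \ldots, G_{\alpha_q}$.
Reading indices modulo $q$, choose $a_i \in H_{i-1} \cap H_i$ and let $h_i = a_i^{-1} a_{i+1} \in G_{\alpha_i}$.
Then $a_i G_{\alpha_{i-1} \cap \alpha_i} \subseteq H_{i-1}$ and $a_i h_i G_{\alpha_i \cap \alpha_{i+1}} \subseteq H_{i+1}$.
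The cosets $H_{i-1}$ and $H_{i+1}$ are disjoint, so \eqref{eq:disjoint} holds.
In the resulting chain $h_1 \cdots h_q = 1$ sends a point of $C_1$ into $C_q$, contradicting (ii).

So the graph is chordal.
By Dirac's theorem~\cite{Dir} it has a vertex $(z, gG_{Z - z})$, with $g \in X$, whose neighbors are pairwise adjacent.
Let $g' \in X \cap gG_{Z - z}$.
For any $z' \ne z$ both $(z', gG_{Z - z'})$ and $(z', g'G_{Z - z'})$ are neighbors of this vertex, so their cosets meet and are equal.
Hence $g^{-1}g'$ lies in $G_{Z - z'}$ for all $z' \in Z$.
By (b) we have $g' = g$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Proposition~\ref{prop:gate}]
Take $S = S_1 \times \cdots \times S_n$ and $Z \subseteq S$ from Lemma~\ref{lem:Z}, and then $G$ and $\lambda$ from Lemma~\ref{lem:group}.
For $u \in S_i$ and $g \in G$ let
\[
Z(u) = \{ z \in Z : z_i = u\} \quad \text{and} \quad g[u] = (u, gG_{Z(u)}).
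\]
Let $V_i = \{ g[u] : g \in G, u \in S_i\}$, and write $g[v] = (g[v_1], \ldots, g[v_n])$ for $v \in S$.
Let $I$ be the symmetric relation joining each $g \in G$ to all the $g[u]$.
Let $Q$ consist of the tuples $(g, g[v])$ with $v \in S \setminus Z$.
If $u$ is not a coordinate of $z \in Z$ then $Z(u) \subseteq Z - z$, so we have the following.
\begin{equation}\label{eq:private}
\text{If $u$ is not a coordinate of $z$ and $g' \notin gG_{Z - z}$, then $g'[u] \ne g[u]$.}
\end{equation}

We first check that this is a gate.
Let $g \ne g'$ and $v \in S \setminus Z$.
Lemma~\ref{lem:group} gives $z \in Z$ with $g' \notin gG_{Z - z}$.
Some coordinate of $v$ is not a coordinate of $z$, so $g[v] \ne g'[v]$ by \eqref{eq:private}.
As the tuple $g[v]$ determines $v$, it is $Q$-related to $g$ alone.

\medskip
We now check $r$-orientability.
It is enough to orient the substructure on $X \cup V_1 \cup \cdots \cup V_n$ for $X \subseteq G$ with $|X| \le r$.
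Applying Lemma~\ref{lem:group} repeatedly, enumerate $X$ as $g_1, \ldots, g_q$ and choose $z^1, \ldots, z^q \in Z$ so that $g_{j'} \notin g_j G_{Z - z^j}$ whenever $j < j'$.
Declare $g_j \to g_j[u]$ if $u$ is a coordinate of $z^j$, and $g_j[u] \to g_j$ otherwise.
Each $g_j$ has out-degree $n$.
If $a \to g_j$ then by \eqref{eq:private} $a$ is not adjacent to any $g_{j'}$ with $j' > j$.
So the elements of the $V_i$ have out-degree at most one.
Let $R$ consist of all tuples $g[v]$ with $g \in G$ and $v \in S \setminus Z$.
Then \eqref{eq:I} is clear.
The first two conjuncts of \eqref{eq:Q} hold exactly for the tuples $(g_j, g_j[v])$ with $v \notin Z$.
For such a tuple $v \ne z^j$, so the third conjunct holds as well.
This gives \eqref{eq:Q}.

\medskip
Finally, let the $\Theta_w$ be as in the statement.
For $g \in G$ let
\[
X^g = \{ v \in S : g[v] \notin \Theta_{\lambda(g)} \}.
\]
This set is $d$-tame, and it is contained in $Z$ as $\gamma(g[v]) = \lambda(g)$ for $v \notin Z$.
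So $|X^g| < |Z|/\ell$ for all $g$.
By averaging there is $z \in Z$ such that $Y = \{ g \in G : z \in X^g\}$ has fewer than $|G|/\ell$ elements.
Hence there is $g \in G$ such that none of the group elements $g, gz, \ldots, gz^{\ell - 1}$ is in $Y$.
The generator $z$ lies in each $G_{Z(z_i)}$, so $(gz^j)[z] = g[z]$ for all $j$.
Thus $g[z] \in \Theta_{\lambda(g) + j}$ for all $j < \ell$.
\end{proof}

\section{Circuits}\label{section:circuits}

For all $\ell, d \ge 2$ fix a gate $\Sa G(\ell, d)$ satisfying Proposition~\ref{prop:gate} with $r = \ell + d$.
We call $d$ its {\bf strength}.

Let $W$ be a finite set with at least two elements.
We define {\bf circuits over $W$} by induction on depth.
Each circuit has a finite set $X$ of inputs and an output function $\tau \colon X \to W$.
\begin{enumerate}[leftmargin=*]
\item The circuit of depth $0$ has no gates. Here $X = W$ and $\tau$ is the identity.
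\item A circuit of depth $k + 1$ consists of a copy of some $\Sa G(|W|, d)$, whose labels are identified with $W$, together with a circuit of depth $k$ over $V_i$ for each $i = 1, \ldots, m$.
Let $\gamma$ be the function computed by the gate, and let $\tau_i \colon X_i \to V_i$ be the output functions of the smaller circuits.
Then
\[
\tau(x_1, \ldots, x_m, v) = \gamma(\tau_1(x_1), \ldots, \tau_m(x_m), v),
\]
and $X$ is the subset of $X_1 \times \cdots \times X_m \times V_n$ on which this is defined.
\end{enumerate}
We take the gates of a circuit to be disjoint from each other and from $W$.
An input of a circuit of depth $k$ is a tuple with $1 + m + \cdots + m^k$ entries, and locality of a map on $X$ always refers to these entries.

Proposition~\ref{prop:circuit} says that a $k$-local map into an $m$-NIP structure cannot even rule out one possible output for each input of a suitable circuit of depth $k$.

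\begin{proposition}\label{prop:circuit}
Let $\Sa N$ be $m$-NIP, let $\Delta$ be a finite collection of $\Sa N$-definable sets, let $W$ be as above, and let $k, d_0 \ge 0$.
There is a circuit of depth $k$ over $W$, with all gates of strength at least $d_0$, which has the following property.
If $(Y_w)_{w \in W}$ are subsets of some $N^e$ belonging to $\Delta$, and $h \colon X \to N^e$ is $k$-local with $h(x) \in Y_{\tau(x)}$ for all $x \in X$, then $h(x^*) \in \bigcap_w Y_w$ for some $x^* \in X$.
\end{proposition}

\begin{proof}
We apply induction on $k$, for all $\Delta$ and $W$ at once.
If $k = 0$ then $h$ is constant and $\tau$ is onto, so the conclusion holds.
Suppose $k \ge 1$.
Enlarge $\Delta$ so that its subsets of each $N^e$ are closed under boolean operations.
If $(Y_w)$ and $h$ violate the conclusion then we may remove $\bigcap_{w} Y_{w}$ from each $Y_w$ without affecting the hypothesis.
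So it is enough to build a circuit for which the hypothesis implies $\bigcap_w Y_w \ne \emptyset$.

\medskip
We first build the circuit.
Choose $d \ge \max(d_0, 2)$ such that each member of $\Delta$ is $d$-tame under every distribution of its coordinates into $n$ possibly empty blocks.
The top gate is $\Sa G(|W|, d)$.
We choose the circuits over $V_m, V_{m-1}, \ldots, V_1$ in that order.
Suppose that those over $V_j$ have been chosen for $i < j \le m$, and consider the finite set
\[
P_i = V_1 \times \cdots \times V_{i-1} \times X_{i+1} \times \cdots \times X_m \times V_n.
\]
For $c \in V_i$ and $p = (p_j)_{j \ne i} \in P_i$ let
\[
\gamma_i(c, p) = \gamma(p_1, \ldots, p_{i-1}, c, \tau_{i+1}(p_{i+1}), \ldots, \tau_m(p_m), p_n)
\]
when this is defined.
Let $(Y_w)_{w \in W}$ be subsets of $N^e$ belonging to $\Delta$, let $J \subseteq \{1, \ldots, e\}$ have complement $J'$, and let $c \in V_i$.
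Define $Y^{i, J}_c$ to be the set of $(b_p)_{p \in P_i} \in (N^{J'})^{P_i}$ satisfying
\[
\exists a \in N^J \bigwedge_{p \,:\, \gamma_i(c, p) \text{ is defined}} (a, b_p) \in Y_{\gamma_i(c, p)}.
\]
This set is definable, and there are only finitely many choices of $(Y_w)$, $J$, and $c$.
Let $\Delta_i$ be the collection of all the resulting sets.
Our circuit over $V_i$ is the one of depth $k - 1$ given by induction for $\Delta_i$ and $d_0$.

\medskip
Now suppose that $(Y_w)$ and $h$ satisfy the hypothesis.
For $0 \le i \le m$ let
\[
D_i = V_1 \times \cdots \times V_i \times X_{i+1} \times \cdots \times X_m \times V_n.
\]
The value of an element of $D_i$, when defined, is obtained by applying $\tau_{i+1}, \ldots, \tau_m$ and then $\gamma$.
We construct maps $h_i \colon D_i \to N^e$ such that:
\begin{enumerate}[(a), leftmargin=*]
\item $h_i$ sends each element with value $w$ into $Y_w$, and
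\item each component of $h_i$ is either a function of a single one of the first $i$ factors, or a function of at most $k$ entries from the remaining factors.
\end{enumerate}
Let $h_0$ be any $k$-local extension of $h$ to $D_0$.
Suppose that we have $h_{i-1}$.
Identify $D_{i-1}$ with $X_i \times P_i$ and $D_i$ with $V_i \times P_i$.
Let $J$ be the set of components of $h_{i-1}$ which are functions of the factor $X_i$ alone.
So we may write
\[
h_{i-1}(x, p) = (a(x), b_p(x)) \in N^J \times N^{J'} \quad \text{for } x \in X_i,\ p \in P_i.
\]
By (b), a component outside $J$ either does not involve $x$, or is a function of at most $k$ entries, not all of which are entries of $x$.
Hence the map $x \mapsto (b_p(x))_{p \in P_i}$ is $(k-1)$-local.
By (a) it sends each $x \in X_i$ into $Y^{i, J}_{\tau_i(x)}$, with $a(x)$ as the witness.
By the choice of the circuit over $V_i$ there is $x^* \in X_i$ such that $(b_p(x^*))_{p \in P_i}$ lies in $Y^{i, J}_c$ for every $c \in V_i$.
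Choose a witness $a_c \in N^J$ for each $c$ and set
\[
h_i(c, p) = (a_c, b_p(x^*)).
\]
Then (a) holds by the choice of $a_c$.
The components in $J$ are now functions of the factor $V_i$, and the others are obtained from components of $h_{i-1}$ by fixing $x$.
So (b) holds.

Each component of $h_m$ is a function of a single factor of $V_1 \times \cdots \times V_n$.
Hence each $\Theta_w = h_m^{-1}(Y_w)$ is $d$-tame, and it contains $\gamma^{-1}(w)$ by (a).
By Proposition~\ref{prop:gate} the $\Theta_w$ have a common point.
So the $Y_w$ have a common point.
\end{proof}

\section{The examples}\label{section:examples}

\subsection{The theory $T_m$}
Call a circuit {\bf admissible} if it is a circuit over $\{0, 1\}$ and the strength of each of its gates is at least the depth of the whole circuit.
We consider an admissible circuit to be a finite $L$-structure.
Its $L_0$-reduct is the disjoint union of its gates and the two isolated points $0, 1$.
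The function $\pi$ sends each element of the part $G$ of a gate to its label, which is either an element of another gate or one of $0, 1$.
It sends all other elements to $0$.
Let $(\Sa F_j)_{j \in \N}$ list the admissible circuits up to isomorphism.

\begin{lemma}\label{lem:ultra}
The $L_0$-reduct of any ultraproduct of the $\Sa F_j$ is the disjoint union of a finite structure and an orientable structure.
\end{lemma}

\begin{proof}
An admissible circuit of depth $k$ is $k$-orientable.
So if the depth tends to infinity along the ultrafilter then the ultraproduct is orientable.
Otherwise we may suppose that the depth, and hence the number of gates, is constant.
Then the ultraproduct is the disjoint union of two points and finitely many ultraproducts of gates $\Sa G(\ell, d)$.
Such an ultraproduct is finite if $\ell + d$ is bounded along the ultrafilter.
If not, it is $r$-orientable for every $r$ and hence orientable.
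\end{proof}

\begin{proof}[Proof of Theorems A and B]
Let $\Sa M$ be the structure obtained by applying Proposition~\ref{prop:union} to the $\Sa F_j$, and let $T_m$ be its theory.
Then $T_m$ is simple and $(m+1)$-NFOP.

Define a partial $n$-ary operation $\mu$ on $M$ by declaring $\mu(a) = \pi(s)$ when $s$ is the unique element with $Q(s, a)$.
Let $\mu_0$ be the identity on $M$ and let
\[
\mu_{k+1}(x_1, \ldots, x_m, v) = \mu(\mu_k(x_1), \ldots, \mu_k(x_m), v).
\]
Let $P$ be the set of fixed points of $\pi$ and let $E_k = \mu_k^{-1}(P)$.
All of these are definable without parameters.
By Proposition~\ref{prop:union}(3), the restriction of $\mu$ to the product $V_1 \times \cdots \times V_n$ of any gate of any $\Sa F_j$ is the function computed by that gate.
So $\mu_k$ agrees with $\tau$ on the inputs of each $\Sa F_j$ of depth $k$.
As $\pi(0) = \pi(1) = 0$, such an input $x$ lies in $E_k$ if and only if $\tau(x) = 0$.

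Suppose that $E_k = h^{-1}(Y)$, where $h$ is $k$-local and $Y \subseteq N^e$ is definable in an $m$-NIP structure $\Sa N$.
Let $Y_0 = Y$ and $Y_1 = N^e \setminus Y$.
Apply Proposition~\ref{prop:circuit} with $W = \{0, 1\}$, $\Delta = \{Y_0, Y_1\}$, and $d_0 = k$.
The resulting circuit is admissible, so we may take it to be one of the $\Sa F_j$.
We have $h(x) \in Y_{\tau(x)}$ for each of its inputs $x$.
Hence $Y_0 \cap Y_1 \ne \emptyset$, a contradiction.
So $\Sa M$ is not locally $k$-trace definable in any $m$-NIP structure.
This proves Theorem~A.
Theorem~B is the case $m = 1$, with $\mu$ as the operation $\ast$.
\end{proof}

By quantifier elimination $U$ is locally $n$-trace definable in a two-element set.
By the proof of Proposition~\ref{prop:union} the same holds for every $\sim$-class in every model of $T_m$.
Thus simplicity and $n$-NFOP pass from the classes to the whole theory, while local $k$-trace definability in an $m$-NIP theory does not.
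We do not know whether the theories in Theorem~A can be taken to be $\aleph_0$-categorical or supersimple.

\subsection{Groups}
The construction in Fact~\ref{fact:mekler} is due to Mekler~\cite{Mek}.
See~\cite{Bau} for preservation of simplicity and~\cite{CH1} for preservation of $n$-NIP.

\begin{fact}\label{fact:mekler}
Let $\Sa M$ be an infinite structure in a finite relational language and let $p$ be an odd prime.
There is a group $\Gamma$ of exponent $p$ and nilpotency class two which interprets $\Sa M$, has simple theory if $\Sa M$ does, and is $n$-NIP if $\Sa M$ is.
\end{fact}

\begin{proof}[Proof of Theorem~C]
Apply Fact~\ref{fact:mekler} to the structure $\Sa M$ above, with $\pi$ replaced by its graph.
Choosing representatives gives a map $M \to \Gamma^t$ along which every $\Sa M$-definable set is the pullback of a $\Gamma$-definable set.
Applying this map to each variable and then applying a $k$-local map gives a $k$-local map.
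So any structure which locally $k$-trace defines $\Gamma$ also locally $k$-trace defines $\Sa M$.
\end{proof}

\subsection{Stable forking}
A simple theory has {\bf stable forking} if, whenever $\tp(a/Cb)$ forks over $C$, it contains an instance of a stable formula which forks over $C$.
The first simple theory without stable forking is due to Freitag and Mutchnik, and is built from modules over a quantum division ring~\cite{FM}.
Lemma~\ref{lem:reorient} gives a combinatorial example.

\begin{proposition}\label{prop:forking}
Let $n = 2$ and let $\Sa D$ be a monster model of $U$.
Then $U$ has stable forking, while the theory of the reduct $\Sa D[\emptyset]$ is simple and does not have stable forking.
\end{proposition}

\begin{proof}
Substructures of $\Sa D$ are algebraically closed, as $L^*$-structures admit disjoint amalgamation.
If $\tp(a/Cb)$ forks over $C$ in $\Sa D$ then Lemma~\ref{lem:U} gives terms $t, t'$ with $t(a) = t'(b) \notin \langle C \rangle$.
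The formula $t(x) = t'(y)$ is stable and $t(x) = t'(b)$ divides over $C$.
So $U$ has stable forking.
The reduct is simple as $U$ is.

Let $C$ be a countably infinite set on which all the functions are the identity and $R$ is empty.
Consider distinct $a, b, s \notin C$ such that $f_1(a) = f_1(b) = s$, the functions otherwise fix $a$, $b$, and $s$, and $R$ holds of no pair from $C \cup \{a, b, s\}$ except possibly $(a, b)$.
Let $q_1$ be the $L^*$-type of $(a, b)$ over $C$ when $R(a, b)$ holds, and $q_0$ its type when $R(a, b)$ fails.

Fix $(a, b) \models q_1$ and let $\nu(x, y)$ be $\exists z\, Q(z, x, y)$.
Then $\nu(a, b)$ holds.
Let $(b_i)$ be $C$-indiscernible in $\Sa D$, with $b_0 = b$ and with the elements $s_i = f_1(b_i)$ distinct.
If $Q(z, x, b_i)$ holds then either $x \to z = s_i$ or $x \to z \to b_i \to s_i$.
For a given $x$ this is possible for only finitely many $i$.
So $\nu(x, b)$ divides over $C$ in the reduct.

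Let $\varphi(x, y)$ be a stable formula of the reduct, with parameters from $C$, such that $\varphi(a, b)$ holds.
There are sequences $(c_i), (d_j)$ such that $(c_i, d_j)$ realizes $q_1$ for $i < j$ and $q_0$ otherwise.
By stability $\varphi \in q_0$.
Fix $a'$ with $(a', b) \models q_0$.
In the reduct $\{a', s, b\}$ is an $I$-path on which $Q$ is empty, so it also has the orientation $s \to a'$, $s \to b$ with $R$ empty.
Lemma~\ref{lem:reorient} gives $\Sa D'$ with this orientation and $\Sa D'[\emptyset] = \Sa D[\emptyset]$.
Only finitely many values have changed, so $\Sa D' \models U$.
By quantifier elimination $C \cup \{a', b\}$ is an indiscernible set in $\Sa D'$.
As $\varphi(a', b)$ holds, $\varphi(x, b)$ is realized in $C$, and so it does not fork over $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT}
A.~Abd Aldaim, G.~Conant, and C.~Terry.
Higher arity stability and the functional order property.
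arXiv:2305.13111.

\bibitem{AHHM}
N.~Alon, S.~Hanneke, R.~Holzman, and S.~Moran.
A theory of PAC learnability of partial concept classes.
In {\em Proceedings of FOCS 2021}.

\bibitem{Bau}
A.~Baudisch.
Mekler's construction preserves CM-triviality.
{\em Ann. Pure Appl. Logic}, 115, 2002.

\bibitem{CHe}
A.~Chernikov and Y.~He.
The composition lemma for $n$-dependence.
arXiv:2609.01230.

\bibitem{CH1}
A.~Chernikov and N.~Hempel.
Mekler's construction and generalized stability.
{\em Israel J. Math.}, 230, 2019.

\bibitem{CH2}
A.~Chernikov and N.~Hempel.
On $n$-dependent groups and fields II.
{\em Forum Math. Sigma}, 9, 2021.

\bibitem{CH3}
A.~Chernikov and N.~Hempel.
On $n$-dependent groups and fields III. Multilinear forms and invariant connected components.
arXiv:2412.19921.

\bibitem{CPT}
A.~Chernikov, D.~Palac\'in, and K.~Takeuchi.
On $n$-dependence.
{\em Notre Dame J. Form. Log.}, 60, 2019.

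\bibitem{Dir}
G.~A. Dirac.
On rigid circuit graphs.
{\em Abh. Math. Sem. Univ. Hamburg}, 25, 1961.

\bibitem{Erd}
P.~Erd\H{o}s.
On extremal problems of graphs and generalized graphs.
{\em Israel J. Math.}, 2, 1964.

\bibitem{Ev1}
D.~M. Evans.
Ample dividing.
{\em J. Symbolic Logic}, 68, 2003.

\bibitem{Ev2}
D.~M. Evans.
Trivial stable structures with non-trivial reducts.
{\em J. London Math. Soc.}, 72, 2005.

\bibitem{FM}
J.~Freitag and S.~Mutchnik.
A counterexample to the stable forking conjecture.
arXiv:2609.00436.

\bibitem{JS}
T.~Januszkiewicz and J.~\'Swiatkowski.
Simplicial nonpositive curvature.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 104, 2006.

\bibitem{Jer}
E.~Je\v{r}\'abek.
Recursive functions and existentially closed structures.
{\em J. Math. Log.}, 20, 2020.

\bibitem{Mek}
A.~H. Mekler.
Stability of nilpotent groups of class 2 and prime exponent.
{\em J. Symbolic Logic}, 46, 1981.

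\bibitem{Otto}
M.~Otto.
Highly acyclic groups, hypergraph covers, and the guarded fragment.
{\em J. ACM}, 59, 2012.

\bibitem{Wal}
E.~Walsberg.
Trace definability IV: higher arity notions.
arXiv:2605.19513.

\end{thebibliography}

\end{document}
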